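# Generic, everywhere, super-logarithmic loss of critical regularity for the 2D Euler equation and its regularizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved that the logarithmically regularized 2D Euler equations are strongly ill-posed in $H^1$ for $0<\gamma\le\frac12$. We prove that, for $0\le\gamma\le\frac12$ and generic data, the solution lies outside every critical space $B^{2/r}_{r,\infty}$, $r<\infty$, at every nonzero time and on every open set. For $\gamma<\frac12$, including the Euler equation, it loses more than any power of the logarithm of the frequency. For $\gamma=\frac12$ no power of the logarithm is lost for short times. We treat general multipliers and show that the Chae–Wu integral condition is necessary as well as sufficient for propagation of $H^1$.

## 1. Introduction

We study
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\mathcal U\omega:=\nabla^\perp\Delta^{-1}m(|\nabla|)\omega,\qquad x\in\mathbb R^2. \tag{1}$$
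Throughout, $m:[0,\infty)\to(0,1]$ is nonincreasing and smooth on $(0,\infty)$, with $|m^{(j)}(s)|\le C_js^{-j}m(s)$ for all $j$. We write $m=T_\gamma$ for either $\log^{-\gamma}(e+s)$ or $\log^{-\gamma}(e+s^2)$. The case $\gamma=0$ is the Euler equation.

Each $\omega_0\in L^1\cap L^\infty$ has a unique global Yudovich solution $\omega(t)=\omega_0\circ\Phi_t^{-1}$, where $\Phi$ is the flow of $u$. We put $\delta_hf=f(\cdot+h)-f$.

### Previous results

Chae and Wu [CW] proved local well-posedness in $H^1$ when $\int_1^\infty m(s)^2\,ds/s<\infty$, which for $T_\gamma$ means $\gamma>\frac12$. Global well-posedness is due to Dong and Li [DL] for $\gamma\ge\frac32$ and to Radke [R] for $\gamma>\frac12$.

Bourgain and Li [BL] proved strong ill-posedness of the Euler equation in critical Sobolev and Besov spaces. See [EJ, JK] for simpler proofs, and [S] for the spaces with $p=\infty$, which we do not treat.

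Kwon [K] treated $T_\gamma$ for $0<\gamma\le\frac12$. Every $\bar\omega\in C_c^\infty$ has an arbitrarily small perturbation whose solution is not in $L^\infty([0,T];H^1)$ for any $T>0$. The perturbation can be compactly supported if $\bar\omega$ is odd in $x_2$. Cozzi, Harrison and Radke [CHR] proved strong ill-posedness of Euler in $H^1$ with Fourier weight $\log^\alpha$, $0<\alpha\le\frac12$, and left general weights open. The theorems of [K, CHR] give particular data whose norm is unbounded along a sequence of times tending to $0$.

Power losses are known for rougher Euler data [J, CMO]. They are impossible for continuous $H^1$ vorticity on the torus [BN].

### New results

We first state the result in Kwon's setting.

**Theorem 1.** Let $m=T_\gamma$ with $0\le\gamma\le\frac12$. Let $\bar\omega\in C_c^\infty(\mathbb R^2)$, and let $\mathcal O\subset\mathbb R^2$ be nonempty and open. Let $Y$ be the closure of the mean-zero functions of $C_c^\infty(\mathcal O)$ in $H^1\cap\dot H^{-1}\cap L^1\cap L^\infty$.

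For all $\zeta$ in a dense $G_\delta$ subset of $Y$, the solution with datum $\bar\omega+\zeta$ has the following properties for **every** $t\ne0$ and **every** open $W$ meeting $\Phi_t(\mathcal O)$.

(a) $\omega(t)\notin H^1(W)$. In fact $\omega(t)\notin B^{2/r}_{r,\infty}(W)$ for all $1\le r<\infty$.

(b) With $\ell=\log(1/|h|)$ and some $\sigma=\sigma(\gamma)>0$,
$$\limsup_{h\to0}\frac{\|\delta_h\omega(t)\|_{L^2(W)}}{|h|\,\Theta(\ell)}=\infty,\qquad \Theta(\ell)=\begin{cases}\exp(\ell^\sigma),&\gamma<\frac12,\\ \exp((\log\ell)^\sigma),&\gamma=\frac12.\end{cases}$$

(c) If $\gamma<\frac12$, then $\int|\xi|^2\log^{-\beta}(e+|\xi|)\,|\hat\omega(t,\xi)|^2d\xi=\infty$ for every $\beta>0$.

For bounded $\mathcal O$ the perturbation is continuous and compactly supported. Thus Theorem 1 contains Kwon's compact-support theorem and removes its symmetry assumption. For $\mathcal O=\mathbb R^2$ the solution is nowhere $H^1$.

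For the general statement, fix $1<q<\infty$ with conjugate exponent $q'$. Fix a nondecreasing weight $w:[0,\infty)\to[1,\infty)$ with $w(\tau s)\le C\tau w(s)$ for $\tau\ge1$. Let $\Delta_l$, $l\ge2$, be Littlewood–Paley blocks at frequency $2^l$, with $\Delta_2$ containing all low frequencies. Put
$$M(\lambda)=\Big(\int_1^\lambda\Big(\frac{m(s)}{w(s)}\Big)^{q'}\frac{ds}s\Big)^{1/q'},\qquad \|f\|_*=\|f\|_{L^1\cap L^\infty\cap\dot H^{-1}}+\big\|\big(2^{2l}w(2^l)\|\Delta_lf\|_1\big)_l\big\|_{\ell^q}.$$

Call a real Banach space $Y\hookrightarrow L^1\cap L^\infty$ *admissible over* $\mathcal O$ if $Y\cap C_c^\infty$ is dense in $Y$ and every mean-zero $f\in C_c^\infty(\mathcal O)$ lies in $Y$, with $\|f\|_Y\le C\|f\|_*$. Examples are obtained by replacing $H^1$ in Theorem 1 by any of the following:

- $B^{2/p}_{p,q}$ with $1\le p<\infty$ and $w=1$, by Bernstein's inequality;
- $W^{2/q,q}$ with $w=1$, by Franke's embedding $B^2_{1,q}\hookrightarrow F^{2/q}_{q,2}$ [F];
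- $\{f:w(|\nabla|)f\in H^1\}$ with $q=2$, by Bernstein's inequality.

Set $c_0=10^{-5}$ and
$$\mathcal N_r(f;h,W)=\frac{w(1/|h|)\,\|\delta_hf\|_{L^r(W)}}{|h|^{2/r}\exp\big(M(1/|h|)^{c_0}\big)}.$$

**Theorem 2.** Suppose $M(\infty)=\infty$. Let $\bar\omega\in C_c^\infty$, and let $Y$ be admissible over a nonempty open set $\mathcal O$. For all $\zeta$ in a dense $G_\delta$ subset of $Y$, the solution with datum $\bar\omega+\zeta$ satisfies
$$\limsup_{h\to0}\mathcal N_r(\omega(t);h,W)=\infty$$
for every $t\neq0$, every $r\in[2,\infty)$ and every open $W$ meeting $\Phi_t(\mathcal O)$.

Taking $m=1$ and $q=2$ gives ill-posedness in the spaces of [CHR], and for every weight as above with $\int_1^\infty w^{-2}ds/s=\infty$.

The next theorem shows that the thresholds are sharp. Part (a) is Radke's argument, written for general $m$ and $q$.

**Theorem 3.** Let $\omega_0\in L^1\cap L^\infty$ and $\ell=\log(1/|h|)\ge3$.

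(a) If $\int_1^\infty m^{q'}ds/s<\infty$ and $\omega_0\in B^0_{\infty,q}$, then every $\Phi_t$ is bi-Lipschitz. In particular, when $q=2$, $H^1$ regularity is propagated.

(b) If $m=T_\gamma$, $0<\gamma<\frac12$, and $\omega_0\in H^1$, then $\|\delta_h\omega(t)\|_2\le C|h|\exp(C_t\ell^{1-\gamma})$ for all $t$.

(c) If $m=T_{1/2}$ and $\omega_0\in H^1$, there is $T_0>0$ such that $\|\delta_h\omega(t)\|_2\le C|h|\exp(C\sqrt{\log\ell})$ for $|t|\le T_0$.

Hence (1) propagates $H^1$ regularity for all data in $H^1\cap L^1\cap L^\infty$ if and only if $\int_1^\infty m^2ds/s<\infty$. For $0<\gamma\le\frac12$ the form of $\Theta$ is optimal up to the value of $\sigma$, and Theorem 1(c) fails at $\gamma=\frac12$. We do not determine the best $\sigma$.

### Method

We add many nested layers of vorticity, each made of two localized plane waves. In a suitable basis, each layer multiplies the deformation matrix, up to a small error, by a matrix with nonnegative entries that increase in time. This positivity replaces odd symmetry and gives bounds at every time.

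The two waves are almost antiparallel. The recursion then follows a blowing-up solution of Liouville's equation, and the deformation becomes exponentially large at polynomial cost.

The use of large Lagrangian deformation comes from [BL]. Plane waves on linear flows go back to Kelvin and to Craik and Criminale [CC]. Nested layers governed by ODEs appear in work of Córdoba and Martínez-Zoroa [CM]. Alazard and Said [AS] use Baire's theorem for the different problem of long-time growth.

## 2. Preliminaries

The kernel $H$ of $\mathcal U$ satisfies $|H(x)|\le C|x|^{-1}$ and $|\nabla H(x)|\le C|x|^{-2}$. So the Lagrangian proof of Yudovich's theorem [MP, Ch. 2] applies. For two solutions, write $u(x)=\int H(x-\Phi_t(y))\omega_0(y)dy$ and $\varrho(t)=\|\Phi_t-\Phi_t'\|_\infty$. The kernel bounds give
$$\varrho(t)\le C\int_0^t\big(\|\omega_0-\omega_0'\|_1^{1/2}+\varrho\log(e+1/\varrho)\big)d\tau .$$
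Osgood's lemma then gives the following stability statement.

**(S)** If data are bounded in $L^1\cap L^\infty$ and converge in $L^1$, their flows converge uniformly on $[-T,T]\times\mathbb R^2$. If the data also converge uniformly to a limit in $C_c^\infty$, the solutions converge uniformly there as well.

Data in $C_c^\infty$ give global smooth solutions, by the usual logarithmic inequality. We use the standard energy and Gagliardo–Nirenberg inequalities
$$\tfrac d{dt}\|\omega\|_{\dot H^8}\le C(\|\nabla u\|_\infty+\|\omega\|_\infty)\|\omega\|_{\dot H^8},\qquad \|\nabla^jF\|_\infty\le C\|F\|_\infty^{1-j/7}\|F\|_{\dot H^8}^{j/7}\quad(j\le6). \tag{2}$$

In Sections 3–5 we fix $T\ge2$ and a background datum in $C_c^\infty$. The parameter $D$ is sufficiently large, and
$$R=D^{10},\qquad k=R^{110},\qquad\Lambda=\exp(k^6).$$
Constants may depend on $m,w,q,T$ and the background. They never depend on $D$ or on the number of layers.

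Let
$$v_1=\big(R,\tfrac1{2R}\big),\qquad v_2=\big(-R,\tfrac1{2R}\big),\qquad Q(A)=\frac{v_1\otimes v_1^\perp}{|Av_1|^2}-\frac{v_2\otimes v_2^\perp}{|Av_2|^2}.$$
Here $(a,b)^\perp=(-b,a)$, and $v_1^\perp\cdot v_2=\det(v_1,v_2)=1$. Call $A\in SL_2(\mathbb R)$ *transversal* if
$$\|A\|\,|v_i|\le R^{13}|Av_i|\qquad(i=1,2).$$
Recall that $\|A^{-1}\|=\|A\|$ on $SL_2(\mathbb R)$.

## 3. Exponential growth in a matrix recursion

**Lemma 4.** Let $A_0,\dots,A_N:[0,T]\to SL_2(\mathbb R)$ be continuous, with $\|A_0\|\le\kappa$. Let $0<\varepsilon_n\le R^{-13}$ and $\sum_{n=1}^N\varepsilon_n=DR^2$. Suppose that, whenever $A_{n-1}$ is transversal throughout $[0,T]$,
$$\Big\|A_{n-1}(t)^{-1}A_n(t)-I-\varepsilon_n\int_0^tQ(A_{n-1})\,d\tau\Big\|\le R^{-13}\varepsilon_n\qquad(0\le t\le T). \tag{3}$$
If $D\ge D_0(\kappa,T)$, then $\|A_N(t)\|\ge e^D$ for all $t\in[1/T,T]$.

*Proof.* Let $G$ have columns $v_1,v_2$, so that $\|G^{\pm1}\|=\sqrt2R$. Put $B_n=G^{-1}A_0^{-1}A_nG$ and
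$$P_n=\begin{pmatrix}1&x_n\\y_n&1\end{pmatrix},\qquad x_n=\varepsilon_n\int_0^t|A_{n-1}v_1|^{-2}d\tau,\qquad y_n=\varepsilon_n\int_0^t|A_{n-1}v_2|^{-2}d\tau.$$
Then $B_0=I$. When (3) holds,
$$B_n=B_{n-1}(P_n+\mathcal E_n),\qquad\|\mathcal E_n\|\le\eta_n:=2R^{-11}\varepsilon_n.$$
Note that $\sum\eta_n\le R^{-8}$. Define the row vector $p_n=(p_n^1,p_n^2)=(1,1)P_1\cdots P_n$. Its entries are at least $1$. Inequalities between row vectors, and their absolute values, are understood entrywise.

**Step 1: the errors are relatively small.** Put $1+\nu_n=\prod_{j\le n}(1+R^7\eta_j)\le\frac32$. We claim that, for every row vector $b$ with entries in $[-1,1]$,
$$|bB_n-bP_1\cdots P_n|\le\nu_np_n\quad\text{on }[0,T]. \tag{4}$$
Take $b=(1,0),(0,1),(1,1)$ and use $A_nv_i=A_0GB_ne_i$. We see that (4) implies
$$\tfrac13p_n^i\le|B_ne_i|\le3p_n^i,\qquad|A_nv_i|\ge R^{-2}p_n^i. \tag{5}$$

The claim is trivial for $n=0$. Assume it for all indices below $n$. By (5), $x_j,y_j\le TR^4\varepsilon_j\le1$ for $j\le n$. The ratio $p_j^2/p_j^1$ evolves by
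$$s\mapsto\frac{s+x_j}{1+y_js}. \tag{6}$$
So this ratio and its reciprocal are at most $1+TDR^6$. Hence $p_j^1+p_j^2\le R^7p_j^i$ for $j\le n$ and $i=1,2$. By (5),
$$\|A_{n-1}\||v_i|\le12\kappa R^{10}p_{n-1}^i\le R^{13}|A_{n-1}v_i|.$$
Thus $A_{n-1}$ is transversal and (3) applies. The left side of (4) is now at most
$$\nu_{n-1}p_{n-1}P_n+(1+\nu_{n-1})\eta_n(p_{n-1}^1+p_{n-1}^2)(1,1)\le\nu_np_n .$$
This proves the claim.

**Step 2: comparison with an explicit solution.** Put
$$\vartheta(t)=\int_0^t|A_0e_1|^{-2}d\tau,\qquad\sigma_n=R^{-2}\sum_{j\le n}\varepsilon_j,\qquad f_n=1-\sigma_n\vartheta .$$
(The function $\phi=-\log(1-\sigma\vartheta)$ solves Liouville's equation $\phi_{\sigma\vartheta}=e^{2\phi}$.) We have $\kappa^{-2}\le\dot\vartheta\le\kappa^2$ and $\sigma_N=D$.

Fix $t_*\le T$ with $\vartheta(t_*)\ge1/D$. Let $n_*$ be the last index with $f_{n_*}(t_*)\ge1/D$. Since $f_N(t_*)\le0$ and the steps are at most $\kappa^2TR^{-15}$, we also have $f_{n_*}(t_*)\le2/D$.

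For $1\le n\le n_*$ and $t\le t_*$, put $z_n=1-f_n/f_{n-1}$. Then
$$0\le z_n\le\tfrac1{100},\qquad\dot z_n=\frac{\varepsilon_n\dot\vartheta}{R^2f_{n-1}^2},\qquad\sum_{n\le n_*}z_n\le-\log f_{n_*}\le\log D .$$
Write $(\alpha_n,-\beta_n)=(1,-1)B_n$ and
$$d_n=R^{-1}+\sup_{t\le t_*}\max\big(|\alpha_n/f_n-1|,\ |\beta_n/f_n-1|\big).$$
We have $d_0=1/R$. We prove by induction that, for $1\le n\le n_*$ and $t\le t_*$,
$$|\dot x_n/\dot z_n-1|\le3d_{n-1},\qquad|\dot y_n/\dot z_n-1|\le3d_{n-1},\qquad d_n\le2D^{-2}. \tag{7}$$

Assume (7) for smaller indices. Then $x_j,y_j\le2z_j$ for $j<n$, so $p_{n-1}^i\le\prod_{j<n}(1+2z_j)\le D^2$. We have
$$A_{n-1}v_1=R\alpha_{n-1}A_0e_1+\frac{(1,1)B_{n-1}e_1}{2R}A_0e_2 .$$
By (4), the last term has norm at most $\kappa D^2/R$. Since $\kappa^2D^3\le R$, it follows that
$$\Big|\frac{|A_{n-1}v_1|}{Rf_{n-1}|A_0e_1|}-1\Big|\le d_{n-1}.$$
The same holds for $v_2$. This gives the first two bounds in (7). Integrating them gives $|x_n-z_n|,|y_n-z_n|\le3d_{n-1}z_n$.

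Up to errors of size at most $2f_{n-1}\eta_n$, the recursion reads
$$\alpha_n=\alpha_{n-1}-y_n\beta_{n-1},\qquad\beta_n=\beta_{n-1}-x_n\alpha_{n-1}.$$
Dividing by $f_n=f_{n-1}(1-z_n)$ yields $d_n\le(1+8z_n(t_*))d_{n-1}+3\eta_n$. The same inequality holds at the earlier indices. Therefore $d_n\le D^8(R^{-1}+3R^{-8})\le2D^{-2}$, which proves (7).

**Step 3: growth.** All quantities in this paragraph are evaluated at $t_*$. For $n\le n_*$ we have $x_n/y_n\in[\frac14,4]$ and $x_ny_n\le1$. So the map (6) preserves $[\frac12,2]$, and the two entries of $p_n$ are within a factor $2$ of each other. By (7),
$$p_{n-1}\dot P_n=(p_{n-1}^2\dot y_n,\ p_{n-1}^1\dot x_n)\ge\tfrac14\dot z_n\,p_n\qquad(n\le n_*).$$
For $n>n_*$ we still have $p_{n-1}\dot P_n\ge0$. Induction in $\dot p_n=\dot p_{n-1}P_n+p_{n-1}\dot P_n$ gives $\dot p_N\ge\frac14\big(\sum_{n\le n_*}\dot z_n\big)p_N$. Moreover,
$$\sum_{n\le n_*}\frac{\dot z_n}{1-z_n}=-\frac{\dot f_{n_*}}{f_{n_*}}=\frac{1-f_{n_*}}{f_{n_*}}\,\frac{\dot\vartheta}\vartheta\ge\Big(\frac D2-1\Big)\frac{\dot\vartheta}\vartheta .$$

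Since $t_*$ was arbitrary, $\dot p_N\ge\frac D{10}(\dot\vartheta/\vartheta)p_N$ whenever $\vartheta\ge1/D$. Integrating gives $p_N^1\ge(D\vartheta)^{D/10}$ there. For $t\ge1/T$, (5) now gives
$$\|A_N(t)\|\ge\frac1{2R^3}\Big(\frac D{\kappa^2T}\Big)^{D/10}\ge e^D.\qquad\square$$

## 4. Adding one layer

Fix a real radial $\chi\in C_c^\infty(B(0,1))$ with $\chi(0)=1$. Define
$$\rho(y)=\chi(y)\big(\cos(\xi_2\cdot y)-\cos(\xi_1\cdot y)\big),\qquad\xi_i=kv_i^\perp/|v_i| .$$
Then $\rho(0)=0$, $\int\rho=0$, $\|\rho\|_{\dot H^{-1}}\le C$ and $\|\rho\|_{C^j}\le C_jk^j$. Since $|\xi_1\pm\xi_2|\ge k/(2R^2)\to\infty$, we also have $\|\rho\|_2\ge1/C$.

In this section, $\lambda\ge1$ and $\bar m\in(0,1]$ are such that $\mu(s)=m(\lambda s)/\bar m$ satisfies
$$|\mu(s)-1|\le1/k\quad(\Lambda^{-1}\le s\le\Lambda),\qquad\mu(s)\le C\big(1+(\Lambda s)^{-1/2}\big)\quad(s>0). \tag{8}$$
For $A\in SL_2(\mathbb R)$, let $\mathcal V_A$ be the Fourier multiplier with symbol
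$$-i\xi^\perp\,\frac{\mu(|A\xi^\perp|)}{|A\xi^\perp|^2}.$$
Since $(A^{-\top}\xi)^\perp=A\xi^\perp$, this is the velocity law with multiplier $\mu$ written in the coordinates $x=Ay$. The constants in the next lemma do not grow with $\|A\|$.

**Lemma 5.** Let $\|A\|\le\Lambda^{1/2}$ and $\mathbb B=B(0,2)$.

(a) If $\theta$ is supported in $\overline{\mathbb B}$, then $\|\mathcal V_A\theta\|_{H^j(\mathbb B)}\le C_j\|\theta\|_{H^j}$ for all integers $j\ge0$.

(b) If $A$ is transversal, then $\|\nabla\mathcal V_A\rho(0)-Q(A)\|\le R^{-14}$.

*Proof.* We have
$$\mu(|A\xi^\perp|)\le C(1+|\xi|^{-1/2}),\qquad\int_{S^1}|Ae^\perp|^{-2}de=2\pi. \tag{9}$$
The first bound follows from (8). The integral is twice the area of $A^{-1}B(0,1)$.

(a) For a unit vector $e$, the function $s\mapsto\hat\theta(se)$ is the one-dimensional Fourier transform of the integrals of $\theta$ over lines orthogonal to $e$. By Plancherel, the compact support, and $|\hat\theta|\le C\|\theta\|_2$,
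$$\int_0^\infty(1+s^{-1/2})|\hat\theta(se)|^2ds\le C\|\theta\|_2^2 .$$
For $\varphi\in C_c^\infty(\mathbb B)$, polar coordinates and (9) therefore give
$$|\langle\mathcal V_A\theta,\varphi\rangle|\le C\int_{S^1}\frac{de}{|Ae^\perp|^2}\int_0^\infty(1+s^{-1/2})|\hat\theta(se)||\hat\varphi(se)|\,ds\le C\|\theta\|_2\|\varphi\|_2 .$$
This is the case $j=0$. The general case follows because $\mathcal V_A$ commutes with derivatives.

(b) The symbol of $\nabla\mathcal V_A$ is the even function $\Sigma(\xi)=\mu(|A\xi^\perp|)\,\xi^\perp\otimes\xi/|A\xi^\perp|^2$. Hence
$$\nabla\mathcal V_A[\chi\cos(\xi_i\cdot y)](0)=(2\pi)^{-2}\int\hat\chi(\xi')\,\Sigma(\xi_i+\xi')\,d\xi'.$$
For $|\xi'|\le k^{1/2}$, transversality gives $|A\xi'^\perp|\le R^{13}k^{-1/2}|A\xi_i^\perp|$ and $|A\xi_i^\perp|\ge kR^{-13}$. By (8),
$$\Sigma(\xi_i+\xi')=-\frac{v_i\otimes v_i^\perp}{|Av_i|^2}+O(R^{39}k^{-1/2}).$$
The main term is $O(R^{26})$, and the integral of $(2\pi)^{-2}\hat\chi$ over this region is $1+O(1/k)$.

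For $|\xi'|>k^{1/2}$ we have $|\hat\chi(\xi')|\le C|\xi'|^{-8}\le Ck^{-1}(1+|\xi_i+\xi'|)^{-3}$. By (9), this region contributes $O(1/k)$. The total error is $O(R^{-16})$. $\square$

**Lemma 6.** Let $\Omega$ be a solution with datum in $C_c^\infty$ and velocity $U$. Let $A(t)$ be the derivative of its flow at $0$. Assume
$$\|\Omega(0)\|_\infty\le k,\qquad\|\Omega(0)\|_{\dot H^8}\le k(\lambda/\Lambda)^7,\qquad\sup_{[0,T]}\|\nabla U\|_\infty\le k^5 . \tag{10}$$
Let $0<a\le k^{-10}$ and $\varepsilon=a\bar m$. Let $\omega,u,\Phi$ be the solution, velocity and flow with datum $\Omega(0)+a\rho(\lambda\,\cdot)$. Then, on $[0,T]$:

(a) $\|\nabla u-\nabla U\|_\infty\le\varepsilon k^3$.

(b) $\big\|A(t)^{-1}\nabla\Phi_t(0)-I-\varepsilon\int_0^t\nabla\mathcal V_{A(\tau)}\rho(0)\,d\tau\big\|\le\varepsilon/k$.

(c) The function $\theta(t,y)=\rho\big(\lambda\Phi_t^{-1}(\Phi_t(0)+A(t)y/\lambda)\big)$ satisfies $\|\theta(t)-\rho\|_\infty\le1/k$.

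*Proof.* Dilate space by $\lambda$. The new layer becomes $a\rho$, the multiplier in $\mathcal U$ becomes $\bar m\mu\le1$, and $\|\Omega(0)\|_{\dot H^8}\le k\Lambda^{-7}$. Velocity gradients and flow derivatives are unchanged.

We work on the maximal interval $[0,T']\subset[0,T]$ on which $\|\nabla u\|_\infty\le2k^5$. This bound is strict at $t=0$. Once (a) is proved on $[0,T']$, continuity gives $T'=T$.

The letter $E$ denotes bounds of the form $\exp(Ck^5)$. Thus $E/\Lambda$ is smaller than any fixed negative power of $k$, and $\|A\|\le E\le\Lambda^{1/2}$.

**Step 1: the effect on the old vorticity.** By (2), for $1\le j\le6$,
$$\|\nabla^j\Omega\|_\infty+\|\nabla^{j+1}U\|_\infty\le E/\Lambda,\qquad\|\nabla^{j+1}u\|_\infty\le E. \tag{11}$$
Write $\omega=\Omega+ad$ and $d=f+b$, where $f=\rho\circ\Phi_t^{-1}$. Then $b(0)=0$ and
$$(\partial_t+u\cdot\nabla)b=(\partial_t+u\cdot\nabla)d=-\mathcal Ud\cdot\nabla\Omega=-\operatorname{div}(\Omega\,\mathcal Ud).$$
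The function $d$ has compact support and mean zero. Testing with $\Delta^{-1}d$ gives
$$\tfrac d{dt}\|d\|_{\dot H^{-1}}\le C(\|\nabla u\|_\infty+\|\Omega\|_\infty)\|d\|_{\dot H^{-1}},$$
so $\|d\|_{\dot H^{-1}}\le E$. For $0\le j\le5$, Leibniz's rule and (11) give
$$\tfrac d{dt}\|\nabla^jf\|_2\le Ck^5\|\nabla^jf\|_2+E\|f\|_{H^{j-1}},$$
$$\tfrac d{dt}\|\nabla^jb\|_2\le Ck^5\|\nabla^jb\|_2+E\|b\|_{H^{j-1}}+\tfrac E\Lambda\big(\|d\|_{\dot H^{-1}}+\|d\|_{H^{j-1}}\big).$$
The $H^{j-1}$ terms are absent when $j=0$. Induction on $j$ yields $\|f\|_{H^5}\le E$ and $\|b\|_{H^5}\le E/\Lambda$.

By (8), $\mu(|\xi|)\le C(1+|\xi|^{-1/2})$, which is locally square integrable. Fourier inversion and Cauchy–Schwarz give
$$a\|\mathcal Ud\|_\infty\le C\varepsilon\|d\|_{\dot H^{-1}\cap H^1}\le\varepsilon E,\qquad a\|\nabla\mathcal Ub\|_{W^{3,\infty}}\le C\varepsilon\|b\|_{H^5}\le\varepsilon E/\Lambda. \tag{12}$$
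Let $z(t)$ and $Z(t)$ be the trajectories of $0$ under $u$ and $U$. Since $u-U=a\,\mathcal Ud$, Grönwall's inequality gives $|z-Z|\le\varepsilon E$.

**Step 2: the new layer.** The function $\theta(t,y)=f(t,z+Ay)$ is transported by the divergence-free field
$$V(t,y)=A^{-1}\big[u(z+Ay)-u(z)-\nabla U(Z)Ay\big].$$
We have $V(t,0)=0$ and $\nabla V=\varepsilon\nabla\mathcal V_A\theta+\mathcal R$, where
$$\mathcal R=A^{-1}\big[\nabla U(z+Ay)-\nabla U(Z)+a(\nabla\mathcal Ub)(z+Ay)\big]A .$$
By (11) and (12),
$$\|\mathcal R\|_{W^{3,\infty}(\mathbb B)}\le E/\Lambda,\qquad\|\mathcal R(t,0)\|\le\varepsilon E/\Lambda. \tag{13}$$

Suppose that $\operatorname{supp}\theta\subset\overline{\mathbb B}$ and $\|\theta\|_{H^4}\le2\|\rho\|_{H^4}\le Ck^4$. Then Lemma 5(a) gives $\|V\|_{H^4(\mathbb B)}\le Ck^{-6}$. So the support moves with speed $O(k^{-6})$, and
$$\tfrac d{dt}\|\theta\|_{H^4}\le C\|\nabla V\|_{H^3(\mathbb B)}\|\theta\|_{H^4}\le Ck^{-6}\|\theta\|_{H^4}.$$
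Both suppositions therefore persist on $[0,T']$. Consequently
$$\|\theta-\rho\|_{H^3}\le\int_0^t\|V\cdot\nabla\theta\|_{H^3}d\tau\le Ck^{-2}, \tag{14}$$
which proves (c).

By a change of Fourier variables and (9),
$$a\|\nabla\mathcal Uf\|_\infty\le C\varepsilon\int\mu(|A\xi^\perp|)|\hat\theta(\xi)|\,d\xi\le C\varepsilon\|\theta\|_{H^2}\le C\varepsilon k^2 .$$
Together with (12), this proves (a).

Finally, $X=A^{-1}\nabla\Phi_t(0)$ solves $\dot X=\nabla V(t,0)X$ with $X(0)=I$. By Lemma 5(a), the embedding $H^3(\mathbb B)\subset C^1$, (13) and (14),
$$\nabla V(t,0)=\varepsilon\nabla\mathcal V_A\rho(0)+O(\varepsilon k^{-2})=O(\varepsilon k^3).$$
Integration gives (b), with error $O(\varepsilon k^{-2}+\varepsilon^2k^6)$. $\square$

## 5. The cascade

**Proposition 7.** Assume $M(\infty)=\infty$. Let $\omega_0\in C_c^\infty$, $x_0\in\mathbb R^2$, $T\ge2$ and $\eta>0$. There are $h_0>0$ and a mean-zero $\zeta\in C_c^\infty(B(x_0,\eta))$ with $\|\zeta\|_*<\eta$ such that the solution with datum $\omega_0+\zeta$ has the following property. For each $t\in[1/T,T]$ there is $h$ with $h_0\le|h|\le1/T$ and
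$$\mathcal N_r\big(\omega(t);h,B(\Phi_t(x_0),\tfrac1{2T})\big)\ge2T\qquad\text{for all }r\in[2,T].$$

*Proof.* By translation, take $x_0=0$.

**Step 1: scales.** For $j\ge0$ put $m_j=m(\Lambda^{2j})$, $w_j=w(\Lambda^{2j})$ and $g_j=m_j/w_j\le1$. Call $j$ *good* if $(1+1/k)^jg_j\ge(1+1/k)^ig_i$ for all $0\le i\le j$. The index $0$ is good. If $j$ is good, monotonicity of $m$ and $w$ gives
$$1\le m_i/m_j\le(1+1/k)^{j-i},\qquad1\le w_j/w_i\le(1+1/k)^{j-i}\qquad(0\le i\le j). \tag{15}$$

For good $j\ge1$, condition (8) holds with $\lambda=\Lambda^{2j-1}$ and $\bar m=m_j$. Its first part is (15) with $i=j-1$. For $s\ge\Lambda$ we have $\mu\le1$. If $\Lambda^{-2l-2}\le\Lambda s\le\Lambda^{-2l}$ with $l\ge0$, then (15) gives $\mu(s)\le2^{l+2}/m(1)\le C(\Lambda s)^{-1/2}$.

If $j$ is the last good index not exceeding $i$, then $g_i\le(1+1/k)^{j-i}g_j$. Summing geometric series gives, for every $J\ge1$,
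$$M(\Lambda^{2J})^{q'}\le2k^6\sum_{i<J}g_i^{q'}\le2k^6(k+1)\sum_{j<J,\ j\text{ good}}g_j^{q'}. \tag{16}$$
So the sum over all good indices diverges.

List the positive good indices as $j_1<j_2<\cdots$. Let $N$ be the first integer for which
$$\Gamma:=\Big(\sum_{n\le N}g_{j_n}^{q'}\Big)^{1/q'}\ge k^{11},$$
and put $J=j_{N+1}$. Then $\Gamma\le k^{11}+1$, so (16) gives $M(\Lambda^{2J})\le k^{19}=D^{20900}$. Thus
$$M(\Lambda^{2J})^{c_0}\le D^{1/4}. \tag{17}$$

**Step 2: the perturbation.** Put $\lambda_n=\Lambda^{2j_n-1}$ and
$$\varepsilon_n=DR^2(g_{j_n}/\Gamma)^{q'},\quad a_n=\varepsilon_n/m_{j_n}\quad(n\le N),\qquad a_{N+1}=k^{-10}/w_J .$$
Define
$$\zeta=\sum_{n=1}^{N+1}a_n\rho(\lambda_n\,\cdot).$$
We have $\sum_{n\le N}\varepsilon_n=DR^2$ and
$$\Big(\sum_{n\le N}(a_nw_{j_n})^q\Big)^{1/q}=DR^2/\Gamma\le k^{-10}.$$
In particular $\varepsilon_n\le a_n\le k^{-10}/w_{j_n}$.

The function $\zeta$ has mean zero and is supported in $B(0,1/\Lambda)$. By scaling, $\|\zeta\|_{L^1\cap\dot H^{-1}}\le C\Lambda^{-2}$. Since $|\rho(y)|\le Ck|y|\mathbf 1_{|y|\le1}$ and the $\lambda_n$ are lacunary, every partial sum of $\zeta$ is bounded by $Ck^{-9}$.

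The bound $\|\rho\|_{W^{4,1}}\le Ck^4$ and the growth condition on $w$ give
$$2^{2l}w(2^l)\|\Delta_l[\rho(\lambda_n\cdot)]\|_1\le Ck^4w_{j_n}\min(2^l/\lambda_n,\ \lambda_n/2^l).$$
Young's inequality for sequences now yields $\|\zeta\|_*\le Ck^{-6}$.

**Step 3: deformation.** Let $\omega^n,u^n$ be the solution and velocity obtained by adding the first $n$ layers to $\omega_0$. Let $A_n$ be the derivative of the corresponding flow at $0$.

We apply Lemma 6 successively for $n=1,\dots,N+1$, with $\Omega=\omega^{n-1}$, $\lambda=\lambda_n$ and $\bar m=m_{j_n}$. The first condition in (10) was checked in Step 2. The second holds because
$$\|\omega^{n-1}(0)\|_{\dot H^8}\le C+C\sum_{i<n}\lambda_i^7\le k(\lambda_n/\Lambda)^7.$$
The third follows inductively from Lemma 6(a):
$$\|\nabla u^{n-1}\|_\infty\le C+k^3DR^2\le k^5 .$$
In particular $\|A_n\|\le E\le\Lambda^{1/2}$ for $n\le N$. Lemmas 5(b) and 6(b) give hypothesis (3). By Lemma 4,
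$$\|A_N(t)\|\ge e^D\qquad(1/T\le t\le T).$$

**Step 4: the last layer detects the deformation.** Write $\omega=\omega^{N+1}$, with flow $\Phi$, and put $\lambda=\lambda_{N+1}$ and $a=a_{N+1}$. Fix $t\in[1/T,T]$ and let $A=A_N(t)$. Choose $y_0$ with $|y_0|=2$ and $|Ay_0|=2/\|A\|$, and put $h=Ay_0/\lambda$. Then
$$1/|h|=\lambda\|A\|/2\in[\Lambda^{2J-1},\Lambda^{2J}].$$
We take $h_0=\Lambda^{-2J}$. By (15), $w(1/|h|)\ge w_J/2$.

We have $\omega(t)=\omega^N(0)\circ\Phi_t^{-1}+a\rho(\lambda\Phi_t^{-1})$. Using (15) again,
$$\|\nabla\omega^N(0)\|_\infty\le C\sum_{0\le i<J}\frac{\Lambda^{2i}}{w_i}\le\frac{C\Lambda^{2J-2}}{w_J}=\frac{Ck^{10}a\lambda}{\Lambda}.$$
Since $\|\nabla\Phi_t^{-1}\|_\infty\le E$ and $|h|\le1/\lambda$, the first summand contributes at most $aE/\Lambda$ to $\delta_h\omega$.

For $|y|<1$ we have $\rho(y+y_0)=0$. Lemma 6(c) therefore gives
$$\delta_h\omega\big(t,\Phi_t(0)+Ay/\lambda\big)=-a\big(\rho(y)+O(1/k)\big)\qquad(|y|<1).$$
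These points lie within $\Lambda^{-1/2}$ of $\Phi_t(0)$. Since $\det A=1$ and $\|\rho\|_2\ge1/C$, we obtain for $r\ge2$
$$\|\delta_h\omega(t)\|_{L^r(B(\Phi_t(0),1/(2T)))}\ge C^{-1}a\lambda^{-2/r}=C^{-1}a\,|h|^{2/r}(\|A\|/2)^{2/r}.$$
By (17), for $2\le r\le T$,
$$\mathcal N_r\ge C^{-1}k^{-10}\exp\big(2D/T-D^{1/4}\big).$$
This tends to infinity with $D$, because $k$ is a fixed power of $D$. $\square$

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Take $x_0$ in a countable dense subset of $\mathcal O$, an integer $T\ge2$, and a sign. Let $\mathcal G^\pm(x_0,T)$ be the interior in $Y$ of the set of $\zeta$ with the following property: for every $t$ with $\pm t\in[1/T,T]$, there is $h$ with $0<|h|\le1/T$ such that the solution with datum $\bar\omega+\zeta$ satisfies
$$\mathcal N_r\big(\omega(t);h,B(\Phi_t(x_0),1/T)\big)\ge T\qquad(2\le r\le T).$$

This open set is dense. Given $\zeta_0\in Y\cap C_c^\infty$, apply Proposition 7 to $\bar\omega+\zeta_0$, with $\eta$ so small that $B(x_0,\eta)\subset\mathcal O$. We obtain $\zeta\in Y$ with $\|\zeta\|_Y\le C\eta$. By (S) and the lower bound $|h|\ge h_0$, a whole neighbourhood of $\zeta_0+\zeta$ has the required property for positive times. For negative times use the symmetry $\omega(t)\mapsto-\omega(-t)$.

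By Baire's theorem, the intersection of all the sets $\mathcal G^\pm(x_0,T)$ is a dense $G_\delta$. Take $\zeta$ in it, together with $t\ne0$, $r\ge2$ and an open $W$ meeting $\Phi_t(\mathcal O)$. Choose $x_0$ in the countable set with $\Phi_t(x_0)\in W$. For every large $T$ there is $h$ with $0<|h|\le1/T$ and $\mathcal N_r(\omega(t);h,W)\ge T$. $\square$

*Proof of Theorem 1.* Apply Theorem 2 with $q=2$ and $w=1$. For large $\lambda$, $M(\lambda)$ is comparable to $(\log\lambda)^{1/2-\gamma}$ if $\gamma<\frac12$, and to $(\log\log\lambda)^{1/2}$ if $\gamma=\frac12$. This gives (b).

The spaces $B^{2/r}_{r,\infty}$ increase with $r$ and contain $H^1$ for $r\ge2$. For $r>2$, membership in $B^{2/r}_{r,\infty}(W)$ implies $\|\delta_h\omega\|_{L^r(W')}\le C|h|^{2/r}$ for small $h$ on balls $W'\Subset W$. Choosing $W'$ to meet $\Phi_t(\mathcal O)$ proves (a).

If the integral in (c) were finite, Plancherel's theorem would give $\|\delta_h\omega\|_2\le C|h|\ell^{\beta/2}$. This contradicts (b). $\square$

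## 7. Proof of Theorem 3

It suffices to consider $t\ge0$. We prove bounds on the distortion of distances by the flow, with constants depending only on the stated norms. By mollification, truncation and (S), we may assume $\omega_0\in C_c^\infty$ when proving them. The symbol bounds on $m$ give
$$2^l\|\Delta_lu\|_\infty+\|\nabla\Delta_lu\|_\infty\le Cm(2^l). \tag{18}$$

In (b) and (c) we use the almost-everywhere inequality
$$|\omega_0(x)-\omega_0(y)|\le C|x-y|\big(\mathcal M|\nabla\omega_0|(x)+\mathcal M|\nabla\omega_0|(y)\big),$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. Since $\Phi_t$ preserves measure, it gives
$$\|\delta_h\omega(t)\|_2\le C\|\nabla\omega_0\|_2\,\|\delta_h\Phi_t^{-1}\|_\infty. \tag{19}$$

**(a)** By Hölder's inequality in $l$, $\|\nabla u\|_\infty\le C\|\omega\|_1+C\|\omega\|_{B^0_{\infty,q}}$. Vishik's estimate for transport by a divergence-free field ([V]; see [R] for all $q$) states that
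$$\|\omega(t)\|_{B^0_{\infty,q}}\le C\|\omega_0\|_{B^0_{\infty,q}}\Big(1+\int_0^t\|\nabla u\|_\infty d\tau\Big).$$
Grönwall's inequality bounds $\|\nabla u\|_\infty$ on bounded time intervals. The last assertion follows from $H^1\subset B^0_{\infty,2}$.

**(b)** Let $\varrho(t)$ be the distance between two trajectories, and put $L=\log(10+1/\varrho)$. By (18),
$$|\dot L|\le|\dot\varrho|/\varrho\le CL^{1-\gamma}.$$
On a bounded time interval $L$ changes by a bounded factor. So $\varrho$ changes by a factor at most $\exp(C_tL^{1-\gamma})$. Now use (19).

**(c)** Let $S_J=\sum_{l\le J}\Delta_l$ and
$$F(t)=\sup_{J\ge2}\frac{\|\nabla S_Ju(t)\|_\infty}{\sqrt{\log J}}.$$
Assume $t\le1$ and $\int_0^tF\le1$. We will show that $F(t)\le C$. By continuity, the assumption then holds on a fixed interval $[0,T_0]$.

As in (b), $|\dot\varrho|/\varrho\le C(1+F)\sqrt{\log L}$. So on $[0,t]$ distances change by a factor at most $\exp(C\sqrt{\log L})$. With (19), this is the asserted bound. By chaining, two trajectories at distance $\varrho$ at one time stay within $K_j(\varrho+2^{-j})$ of each other, where $K_j=\exp(C\sqrt{\log j})=j^{o(1)}$.

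To bound $F(t)$, put $\omega_j=(\Delta_j\omega_0)\circ\Phi_t^{-1}$ and $c_j=2^j\|\Delta_j\omega_0\|_2$. Then $\sum c_j^2\le C$ and $\|\widehat{\Delta_j\omega_0}\|_1\le Cc_j$. We have
$$\|\nabla\mathcal U\Delta_l\omega_j\|_\infty\le Cc_jl^{-1/2}\begin{cases}2^{l-j},&l\le j,\\ K_l2^{j-l},&l>j.\end{cases} \tag{20}$$
The first case is Bernstein's inequality from $L^2$. The second uses the distance bound and the vanishing mean of the kernel. We claim that, for every $x$,
$$\sum_l|\nabla\mathcal U\Delta_l\omega_j(x)|\le Cc_jj^{-1/2}. \tag{21}$$
By (20), only the $O(\log j)$ indices with $1<2^{l-j}\le j^{1/16}$ remain to be treated.

By (18),
$$\|u-S_ju\|_\infty\le C2^{-j}j^{-1/2},\qquad\|\nabla^2S_ju\|_\infty\le C2^jj^{-1/2}.$$
Let $|y|\le j^{1/8}2^{-j}$, and follow $x$ and $x+y$ backwards from time $t$. Their difference solves the linear ODE with matrix $\nabla S_ju$ along the first trajectory, up to a forcing term $O(2^{-j}j^{-1/4}K_j^2)$. By Grönwall's inequality, there is $A\in SL_2(\mathbb R)$ independent of $y$ such that
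$$\Phi_t^{-1}(x+y)=\Phi_t^{-1}(x)+Ay+O(2^{-j}j^{-1/16}).$$

Put $\tilde\omega(y)=(\Delta_j\omega_0)(\Phi_t^{-1}(x)+Ay)$. Then $\omega_j(x+y)-\tilde\omega(y)$ is $O(c_jj^{-1/16})$ on this ball and $O(c_j)$ everywhere. For $l>j$, the kernel of $\nabla\mathcal U\Delta_l$ has $L^1$ norm $O(j^{-1/2})$, and its $L^1$ norm outside the ball is $O(j^{-1/2-1/8})$. So replacing $\omega_j(x+\cdot)$ by $\tilde\omega$ in the remaining terms costs $O(c_jj^{-1/2-1/16}\log j)$.

The $L^1$ norm of the Fourier transform is invariant under affine changes of variable. Hence
$$\sum_{l>j}|\nabla\mathcal U\Delta_l\tilde\omega(0)|\le Cj^{-1/2}\|\widehat{\Delta_j\omega_0}\|_1\le Cc_jj^{-1/2}.$$
This proves (21). Finally, (20), (21) and Cauchy–Schwarz give
$$\|\nabla S_Ju(t)\|_\infty\le C\sum_{j\le J}c_jj^{-1/2}+C\sum_{j>J}c_j2^{J-j}\le C\sqrt{\log J}.$$
Thus $F(t)\le C$. $\square$
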